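\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}

\title{The Largest Sum-Free Subset of $[n]^d$ by Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lepsveridze and Sun on
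the largest sum-free subset of the lattice cube in dimensions $3$ and $4$. The
upper bound comes out with no error term. One more page extends the proof to
every $d\ge3$, which recovers a theorem of Keevash and Lim in these dimensions
without the use of a computer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

Call $S\subset\R^d$ \emph{sum-free} if the equation $x+y=z$ has no solution in
$S$, where $x=y$ is allowed. Write $[n]=\{0,1,\dots,n-1\}$, and fix a sum-free
set $S_{d,n}\subset[n]^d$ of maximum size. Working in $\{1,\dots,n\}^d$ instead
changes this size by only $O(n^{d-1})$. Aydinian and Cameron \cite{Cam} asked
for the limiting density of $S_{d,n}$; see also \cite[Problem~6]{Green}. The
natural candidates are slabs. Writing $\sigma(x)$ for the sum of the
coordinates of $x$, put
\begin{equation}\label{eq:cd}
c_d^*=\max_{u\in[0,d]}\vol\{x\in[0,1]^d: u\le\sigma(x)<2u\},
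\end{equation}
and let $u_d^*$ attain the maximum. The limiting density was conjectured to be
$c_d^*$. This is folklore for $d=1$, and Elsholtz and Rackham \cite{ER} proved
it for $d=2$.

For $d\in\{3,4\}$, Lepsveridze and Sun \cite[Theorem~1.1]{LS} proved that
$|S_{d,n}|=c_d^*n^d+O(n^{d-1/2})$. They relax the problem to a linear program
for the sizes of the fibers of $S$. A dual solution is assembled from couplings
of uniform distributions on polytopes, which are built separately in each
dimension and then discretized.

For general $d$, Keevash and Lim \cite{KL} completed this program, with error
$O(n^{d-1})$. Theirs is the simplest earlier proof that we know. They couple
the discrete slices of the cube by an induction that starts from a result of
Perchet, Rigollet and Le Gouic \cite{PRL} and uses a fixed point theorem and
the ergodicity of a Markov chain. They then construct approximate dual weights
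on the lattice. This step needs two estimates for volumes of slices, which they
prove analytically for $d\ge200$ and check numerically for smaller $d$.

\subsection{Main results}

We prove the following statement. Its cases $d=3$ and $d=4$ contain the theorem
of Lepsveridze and Sun.

\begin{theorem}\label{thm:main}
Let $d\ge3$. For every $n\ge1$,
\[
c_d^*n^d-O(n^{d-1})\le|S_{d,n}|\le c_d^*n^d .
\]
\end{theorem}

As in \cite{LS,KL}, the continuous version follows.

\begin{corollary}\label{cor:cont}
For $d\ge3$, the maximum volume of a measurable sum-free subset of $[0,1]^d$
is $c_d^*$.
\end{corollary}

The proof is simpler than the earlier ones in three places.
\begin{enumerate}
\item We move the set $S$ to the continuous cube, instead of placing dual
weights on the lattice. A Bernstein polynomial does this with no loss, so the
upper bound involves no rounding, no lattice point counting and no error terms.
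\item We construct no coupling of slices. Averaging a function along the
direction $\mathbf e_i-\mathbf e_j$ preserves the constraints, by Archimedes'
theorem on the sphere. A function of least $L^2$ norm therefore depends only on
$\sigma(x)$, and the problem becomes one-dimensional.
\item For $d\ge5$, one elementary inequality, valid in all dimensions, replaces
both the asymptotic analysis and the computer check.
\end{enumerate}

Several ingredients are borrowed. The fiber inequality (Lemma~\ref{lem:fiber}),
the five regions $\cA,\dots,\cE$, the three types of triples, and the treatment
of $\cB$ and $\cD$ as projected slices are from \cite{LS}.
Proposition~\ref{prop:sym} is a dual form of the continuous case of
\cite[Theorem~1.5]{KL}, so only its proof is new. The triples and the
comparison of slice volumes in Section~\ref{sec:ACE} are continuous versions of
those in \cite[Sections~3 and~4]{KL}. The coupling of three uniform variables
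behind Lemma~\ref{lem:chord} is known to exist by \cite{WW}, and obtaining such
couplings from a random point on a sphere goes back to the disc solution of the
Colonel Blotto game, due to Borel and Ville; see \cite{GW}. Passing to an
extremal object by compactness is a familiar device from Steiner
symmetrization. None of the cited results is assumed below.

\subsection{Organization}

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to an integral
inequality, Proposition~\ref{prop:cover}. Section~\ref{sec:sym} contains the
symmetrization. Section~\ref{sec:integral} proves the inequality and completes
the argument for $d\in\{3,4\}$. Only Lemma~\ref{lem:ACE} needs more work when
$d\ge5$, and this is done in Section~\ref{sec:general}.
Corollary~\ref{cor:cont} is deduced in Appendix~\ref{sec:cont}.

\subsection{Notation}

We fix $d\ge3$ and abbreviate $u=u_d^*$. Implied constants depend only on $d$.
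Integrals are with respect to Lebesgue measure, and $[a,b]$ is empty if $a>b$.
We write $\mathbf e_i$ for the standard basis vectors and $\mathbf 1$ for their
sum. The \emph{slice function} $p_k$ is the probability density of $\sigma(x)$
for $x$ uniform in $[0,1]^k$. If $g$ is defined on $[0,k]$, then $gp_k$ is
taken to be zero outside $[0,k]$.

\section{Reduction to a Fractional Cover}\label{sec:reduction}

\subsection{The lower bound}

The set $\{x\in[n]^d: un\le\sigma(x)<2un\}$ is sum-free because $\sigma$ is
additive. The unit cubes $x+[0,1)^d$ at its points cover every $y\in[0,n)^d$
with $un+d\le\sigma(y)<2un$. Hence it has at least $c_d^*n^d-O(n^{d-1})$
elements.

\subsection{The upper bound}

The complement of a sum-free set meets every triple $(x,y,x+y)$. We use a
fractional version of this property.

\begin{definition}
A \emph{cover} of a set $K\subset\R^k$ is a Lipschitz function $F:K\to[0,1]$
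such that
\[
F(x)+F(y)+F(x+y)\ge1\qquad\text{whenever }x,\ y,\ x+y\in K.
\]
\end{definition}

Let $S\subset[n]^d$ be sum-free. For $x\in[n]^{d-1}$, let $\mu(x)$ be the
number of $j\in[n]$ with $(x,j)\notin S$.

\begin{lemma}[{\cite[Lemma~2.3]{LS}}]\label{lem:fiber}
If $x,y,x+y\in[n]^{d-1}$, then $\mu(x)+\mu(y)+\mu(x+y)\ge n$.
\end{lemma}

\begin{proof}
We may assume that $\mu(x+y)<n$. Take the largest $r$ with $(x+y,r)\in S$, so
that $\mu(x+y)\ge n-1-r$. For each $j\in\{0,\dots,r\}$, at least one of $(x,j)$
and $(y,r-j)$ is missing from $S$. Thus $\mu(x)+\mu(y)\ge r+1$.
\end{proof}

\begin{lemma}\label{lem:bernstein}
There is a cover $F$ of $[0,1]^{d-1}$ with $\int F=1-|S|/n^d$.
\end{lemma}

\begin{proof}
For $x\in[0,1]^{d-1}$, let $N(x)\in[n]^{d-1}$ have independent coordinates with
binomial laws $\operatorname{Bin}(n-1,x_i)$, and put
\[
F(x)=\frac1n\,\mathbb E\,\mu(N(x)).
\]
This is a polynomial in $x$, the Bernstein polynomial of $\mu/n$, and its
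values lie in $[0,1]$. Since
$\int_0^1\binom{n-1}{j}t^j(1-t)^{n-1-j}\,dt=1/n$ for all $j\in[n]$, we have
$\int F=n^{-d}\sum_{z}\mu(z)=1-|S|/n^d$.

Now let $x,y,x+y\in[0,1]^{d-1}$. Independently for each $i$, drop $n-1$
independent uniform points in $[0,1]$. Let $X_i$ count those in $(0,x_i]$, and
let $Y_i$ count those in $(x_i,x_i+y_i]$. Then $X$, $Y$ and $X+Y$ have the laws
of $N(x)$, $N(y)$ and $N(x+y)$. Applying Lemma~\ref{lem:fiber} to $X,Y$ and
taking expectations gives $F(x)+F(y)+F(x+y)\ge1$.
\end{proof}

The remaining sections prove the following proposition.

\begin{proposition}\label{prop:cover}
Every cover $F$ of $[0,1]^{d-1}$ satisfies $\int F\ge1-c_d^*$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was shown above. Lemma~\ref{lem:bernstein} and
Proposition~\ref{prop:cover} give $1-|S_{d,n}|/n^d\ge1-c_d^*$.
\end{proof}

\section{Symmetrization}\label{sec:sym}

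Throughout this section $k\ge2$. We show that the averages of a cover over the
slices $\{\sigma=t\}$ form a cover of an interval.

\begin{proposition}\label{prop:sym}
For every cover $F$ of $[0,1]^k$ there is a cover $g$ of $[0,k]$ such that
\[
\int_{\{\sigma\le t\}}F=\int_0^t gp_k\qquad\text{for all }t\in\R.
\]
\end{proposition}

We average over two coordinates at a time. For $i<j$, an \emph{$ij$-chord} is a
nonempty intersection of $[0,1]^k$ with a line parallel to
$\mathbf e_i-\mathbf e_j$. Let $M_{ij}F(x)$ be the mean of $F$ on the
$ij$-chord through $x$. Lipschitz constants will refer to the norm
$\|\cdot\|_1$.

\begin{lemma}\label{lem:chord}
If $F$ is an $L$-Lipschitz cover of $[0,1]^k$, then so is $M_{ij}F$.
\end{lemma}

\begin{proof}
For $s\in[0,2]$ let $\ell(s)=\min(s,2-s)$. For $\tau\in[-1,1]$, obtain $x^\tau$
from $x$ by replacing $(x_i,x_j)$ with
\[
\Bigl(\frac{s+\tau\ell(s)}2,\ \frac{s-\tau\ell(s)}2\Bigr),
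\qquad\text{where } s=x_i+x_j.
\]
This parametrizes the chord through $x$ at constant speed, so
$M_{ij}F(x)=\frac12\int_{-1}^1F(x^\tau)\,d\tau$. The two new coordinates are
nondecreasing functions of $s$ whose sum is $s$. Hence
$\|x^\tau-y^\tau\|_1\le\|x-y\|_1$, and $M_{ij}F$ is $L$-Lipschitz.

Suppose that $x,y,x+y\in[0,1]^k$, and put $s=x_i+x_j$ and $t=y_i+y_j$. The
numbers $\ell(s)$, $\ell(t)$, $\ell(s+t)$ are the distances between the points
$0$, $s$, $s+t$ of the circle $\R/2\Z$. They are therefore the side lengths of
a triangle, possibly degenerate. In other words, there are unit vectors
$\xi,\eta,\zeta\in\R^3$ with
\[
\ell(s)\,\xi+\ell(t)\,\eta=\ell(s+t)\,\zeta .
\]
For every unit vector $\omega\in\R^3$ we then have
$x^{\xi\cdot\omega}+y^{\eta\cdot\omega}=(x+y)^{\zeta\cdot\omega}$, and so
\[
F(x^{\xi\cdot\omega})+F(y^{\eta\cdot\omega})
+F\bigl((x+y)^{\zeta\cdot\omega}\bigr)\ge1 .
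\]
Choose $\omega$ uniformly on the unit sphere. By Archimedes' theorem, each of
$\xi\cdot\omega$, $\eta\cdot\omega$, $\zeta\cdot\omega$ is uniform on $[-1,1]$.
Taking expectations gives $M_{ij}F(x)+M_{ij}F(y)+M_{ij}F(x+y)\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Let $F$ be $L$-Lipschitz. Let $\mathcal K$ be the set of $L$-Lipschitz covers
of $[0,1]^k$ that have the same integral as $F$ over every set
$\{\sigma\le t\}$. It contains $F$, and it is compact in the uniform norm by
the Arzel\`a--Ascoli theorem. Choose $G\in\mathcal K$ with $\|G\|_2$ minimal.

By Fubini's theorem, $M_{ij}$ is the conditional expectation given the
$ij$-chord. Each set $\{\sigma\le t\}$ is a union of $ij$-chords, so
Lemma~\ref{lem:chord} shows that $M_{ij}G\in\mathcal K$. Moreover,
\[
\|G\|_2^2=\|M_{ij}G\|_2^2+\|G-M_{ij}G\|_2^2 .
\]
Minimality and continuity force $G=M_{ij}G$. Thus $G$ is constant on every
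$ij$-chord, for all $i<j$.

Starting from any $x$, transfer as much as possible from the later coordinates
to the first, then from the later coordinates to the second, and so on. These
are moves along chords, and they end at a point $(1,\dots,1,*,0,\dots,0)$
determined by $\sigma(x)$. Hence $G(x)$ depends only on $\sigma(x)$; that is,
$G=g\circ\sigma$ with $g(t)=G(t\mathbf 1/k)$. Since $t\mapsto t\mathbf 1/k$ is
linear, $g$ is a cover of $[0,k]$. Finally,
$\int_{\{\sigma\le t\}}F=\int_{\{\sigma\le t\}}G=\int_0^tgp_k$.
\end{proof}

\section{The Integral of a Cover}\label{sec:integral}

\subsection{The slice function}

We need a few standard properties of $p_k$.

\begin{fact}\label{fact:slice}
For $k\ge2$, the function $p_k$ is continuous, zero outside $(0,k)$, symmetric
about $k/2$, and strictly increasing on $[0,k/2]$. On $[0,1]$ it equals
$t^{k-1}/(k-1)!$. For $k\ge3$,
\begin{equation}\label{eq:slice}
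p_k(t)=\int_{t-1}^tp_{k-1}
\qquad\text{and}\qquad
\int_0^tp_k=\int_0^{t-1}p_{k-1}+\frac tk\,p_k(t).
\end{equation}
\end{fact}

\begin{proof}
The first identity is the convolution formula. It gives
$p_k'(t)=p_{k-1}(t)-p_{k-1}(t-1)$, and the listed properties follow by
induction from the tent function $p_2$. Integrating out $x_k$ shows that
\[
\vol\{x\in[0,1]^k:\sigma(x)\le t\}
=\int_0^{t-1}p_{k-1}+\int_{t-1}^t(t-s)p_{k-1}(s)\,ds .
\]
The last integral is $p_k(t)$ times the mean of $x_k$ on the slice
$\{\sigma=t\}$, and this mean is $t/k$ by symmetry.
\end{proof}

From now on, write $p=p_{d-1}$ and $q=p_d$. The function
$t\mapsto\int_t^{2t}q$ is maximized at $u$, and its derivative is
$2q(2t)-q(t)$. The derivative is positive for $0<t\le d/3$, because then
$t\le2t\le d-t$. It is negative for $d/2\le t<d$. Therefore
\begin{equation}\label{eq:u}
d/3<u<d/2\qquad\text{and}\qquad q(u)=2q(2u).
\end{equation}
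In particular $u>1$, so the intervals
\[
\cA=[0,u-1],\quad \cB=[u-1,u],\quad \cC=[u,2u-1],\quad
\cD=[2u-1,2u],\quad \cE=[2u,d-1]
\]
have disjoint interiors, and their union contains $[0,d-1]$. Apply the second
identity in \eqref{eq:slice} with $k=d$ at $t=2u$ and at $t=u$, and subtract.
The last terms cancel by \eqref{eq:u}, leaving
\begin{equation}\label{eq:value}
c_d^*=\int_{u-1}^{2u-1}p,
\qquad\text{that is,}\qquad
1-c_d^*=\int_{\cA\cup\cD\cup\cE}p .
\end{equation}
By \eqref{eq:u} we also have $u-1<(d-1)/2<2u$, and $\cC$ lies in the subinterval
$[d-2u,2u-1]$ of $[0,d-1]$, whose midpoint is $(d-1)/2$. Hence
\begin{equation}\label{eq:mono}
p\le p(u-1)\text{ on }\cA,\qquad
p\ge p(2u-1)\text{ on }\cC,\qquad
p\le p(2u)\text{ on }\cE .
\end{equation}

\subsection{The triples in
\texorpdfstring{$\cB\times\cB\times\cD$}{B x B x D}}

Fix a cover $F$ of $[0,1]^{d-1}$, and let $g$ be the cover of $[0,d-1]$ given
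by Proposition~\ref{prop:sym}.

\begin{lemma}\label{lem:BD}
We have $\int_{\cB\cup\cD}gp\ge\int_{\cD}p$.
\end{lemma}

\begin{proof}
The function $(x,r)\mapsto F(x)$ is a cover of $[0,1]^{d-1}\times[0,1]$.
Applied to it, Proposition~\ref{prop:sym} gives a cover $h$ of $[0,d]$ with
$\int_0^thq=\int_0^1\bigl(\int_0^{t-r}gp\bigr)\,dr$. Differentiating, we get
$h(t)q(t)=\int_{t-1}^tgp$. So by \eqref{eq:u},
\[
\int_{\cB\cup\cD}gp=h(u)q(u)+h(2u)q(2u)
=\bigl(2h(u)+h(2u)\bigr)q(2u)\ge q(2u)=\int_{\cD}p .\qedhere
\]
\end{proof}

\subsection{The triples in
\texorpdfstring{$\cA\times\cC\times\cC$ and $\cC\times\cC\times\cE$}
{A x C x C and C x C x E}}\label{sec:ACE}

The other three intervals are handled together.

\begin{lemma}\label{lem:ACE}
We have $\int_{\cA\cup\cC\cup\cE}gp\ge\int_{\cA\cup\cE}p$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ACE} for $d\in\{3,4\}$]
Let $w=(3u-1)/2$ be the midpoint of $\cC$. As $a$ runs over $\cA$, the points
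$w\pm a/2$ sweep out the two halves of $\cC$. For $e\in\cE$ we have
$u\le e/2\le(d-1)/2<w$. Since $g$ is a cover,
\[
1-g(a)\le g(w-a/2)+g(w+a/2)\qquad\text{and}\qquad 1-g(e)\le2g(e/2).
\]
Integrate these against $p(a)\,da$ and $p(e)\,de$. By \eqref{eq:mono} and
$g\ge0$,
\[
\int_{\cA\cup\cE}(1-g)p\le\bigl(2p(u-1)+4p(2u)\bigr)\int_{\cC}g .
\]
Since $p\ge p(2u-1)$ on $\cC$, it suffices to check that
$2p(u-1)+4p(2u)\le\frac12\le p(2u-1)$.
\begin{itemize}
\item For $d=3$, \eqref{eq:u} gives $(3-2u)^2=2q(2u)=q(u)\ge q(1)=\frac12$, so
$1<u<\frac54$. Thus $p(u-1)\le\frac14$, $p(2u)=0$ and
$p(2u-1)\ge p(\frac32)=\frac12$.
\item For $d=4$, \eqref{eq:u} gives $\frac43<u<\frac32$. Thus
$p(u-1)\le p(\frac12)=\frac18$, $p(2u)\le p(\frac83)=\frac1{18}$ and
$p(2u-1)\ge p(2)=\frac12$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Adding Lemmas~\ref{lem:BD} and~\ref{lem:ACE} and using \eqref{eq:value}, we
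obtain
\[
\int F=\int gp\ge\int_{\cA\cup\cD\cup\cE}p=1-c_d^* .\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} for $d\in\{3,4\}$ is now complete.

\section{General Dimension \texorpdfstring{$d$}{d}}\label{sec:general}

It remains to prove Lemma~\ref{lem:ACE} for every $d\ge3$. We split $\cC$
unevenly, in a ratio chosen to fit the following inequality. No information
about $u$ beyond \eqref{eq:u} is needed.

\begin{lemma}\label{lem:ratio}
Let $k\ge3$ and $0<t\le k/2$, and put $t'=k-t$. Then
\[
\frac{t'}{t}\,p_{k-1}(t-1)\le\frac{k-1}{k}\,p_k(t)\le\frac{t}{t'}\,p_{k-1}(t).
\]
\end{lemma}

\begin{proof}
Differentiating the identities \eqref{eq:slice} gives the classical B-spline
recurrences
\begin{equation}\label{eq:rec}
p_k'(t)=p_{k-1}(t)-p_{k-1}(t-1),\qquad
(k-1)p_k(t)=t\,p_{k-1}(t)+t'p_{k-1}(t-1).
\end{equation}
By the second one, the middle term in the lemma is the average of the outer
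terms with weights $t/k$ and $t'/k$. It therefore suffices to show that
\begin{equation}\label{eq:ratio}
t^2p_{k-1}(t)\ge(t')^2p_{k-1}(t-1)\qquad\text{for }0<t\le k/2 .
\end{equation}

For $k\ge2$, define $R_k(t)=p_k(t)/(t(k-t))^{k-1}$ on $(0,k)$. This function is
symmetric about $k/2$. For $k\ge3$, \eqref{eq:rec} gives
\[
(tt')^kR_k'(t)=tt'p_k'(t)-(t'-t)(k-1)p_k(t)=t^2p_{k-1}(t)-(t')^2p_{k-1}(t-1).
\]
So \eqref{eq:ratio} says that $R_k$ is nondecreasing on $(0,k/2]$. We prove
this by induction on $k$, starting from $R_2(t)=1/(2-t)$ on $(0,1]$.

Let $k\ge3$. If $t\le1$, the right side of \eqref{eq:ratio} vanishes. If
$1<t\le k/2$, then $t$ is at least as close to $(k-1)/2$ as $t-1$ is, so
$R_{k-1}(t)\ge R_{k-1}(t-1)$ by induction. Hence
\[
\log\frac{t^2p_{k-1}(t)}{(t')^2p_{k-1}(t-1)}
\ge(k-2)\log\frac{t'-1}{t-1}-k\log\frac{t'}{t}
=\int_t^{t'}\frac{k-2s}{s(s-1)}\,ds .
\]
The integral is nonnegative, because $k-2s$ is odd about the midpoint $k/2$ of
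$[t,t']$ and positive to its left, while $1/(s(s-1))$ is decreasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ACE} for all $d\ge3$]
Put $v=d-2u$ and $Q=\frac{d-1}{d}\,q(u)$. By \eqref{eq:u} and symmetry, we have
$0<v<u$, $q(v)=q(u)/2$, $p(v)=p(2u-1)$ and $p(v-1)=p(2u)$.
Lemma~\ref{lem:ratio} with $k=d$, at $t=u$ and at $t=v$, now reads
\[
p(u-1)\le\frac{u}{u+v}\,Q,\qquad p(u)\ge\frac{u+v}{u}\,Q,\qquad
p(2u)\le\frac{v}{4u}\,Q,\qquad p(2u-1)\ge\frac uv\,Q .
\]
With $\theta=u/(u+v)\in(\frac12,1)$, it follows that
\begin{equation}\label{eq:room}
\frac{p(u-1)}{\theta}+4p(2u)\le Q+\frac vu\,Q\le p(u),\qquad
\frac{p(u-1)}{1-\theta}\le\frac uv\,Q\le p(2u-1).
\end{equation}

Split $\cC$ at $w=u+\theta(u-1)$, and note that $w>(3u-1)/2>(d-1)/2$. As $a$
runs over $\cA$, the points $w-\theta a$ and $w+(1-\theta)a$ sweep out $[u,w]$
and $[w,2u-1]$. Since $g$ is a cover, for $a\in\cA$ and $e\in\cE$ we have
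\[
1-g(a)\le g(w-\theta a)+g(w+(1-\theta)a)
\qquad\text{and}\qquad 1-g(e)\le2g(e/2).
\]
Integrating against $p$ and using \eqref{eq:mono} gives
$\int_{\cA\cup\cE}(1-g)p\le\int_{\cC}gW$, where
\[
W=\frac{p(u-1)}{\theta}\,\mathbb I_{[u,w]}
+\frac{p(u-1)}{1-\theta}\,\mathbb I_{(w,2u-1]}
+4p(2u)\,\mathbb I_{[u,(d-1)/2]}
\]
and $\mathbb I$ denotes an indicator function. On $[u,(d-1)/2]$, where $p$ is
increasing, \eqref{eq:room} gives $W\le p(u)\le p$. On the rest of $\cC$,
\eqref{eq:room} and \eqref{eq:mono} give
$W\le p(u-1)/(1-\theta)\le p(2u-1)\le p$. Thus
$\int_{\cC}gW\le\int_{\cC}gp$, which proves the lemma.
\end{proof}

\appendix

\section{Measurable Sets}\label{sec:cont}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
The optimal slab in \eqref{eq:cd} is sum-free and has volume $c_d^*$.
Conversely, let $T\subset[0,1]^d$ be measurable and sum-free. After removing a
null set, we may assume that $T$ is Borel. Fix $0<\varepsilon<1$, let $\rho$ be
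uniform in $[1-\varepsilon,1]^d$, and put $\Phi(x)=\mathbb P(\rho x\in T)$,
where the product is coordinatewise. For $x\in(0,1]^d$, this is the density of
$T$ in the box $\prod_i[(1-\varepsilon)x_i,x_i]$, so $\Phi$ is bounded and
continuous on $(0,1]^d$.

For each $\rho$, the set $\{z\in\{1,\dots,n\}^d:\rho z/n\in T\}$ is a sum-free
subset of $[n+1]^d$. By Theorem~\ref{thm:main},
$\sum_{z\in\{1,\dots,n\}^d}\Phi(z/n)\le c_d^*(n+1)^d$. Letting $n\to\infty$
gives
\[
c_d^*\ge\int_{[0,1]^d}\Phi
=\mathbb E\vol\{x\in[0,1]^d:\rho x\in T\}
\ge\vol\bigl(T\cap[0,1-\varepsilon]^d\bigr).
\]
Now let $\varepsilon\to0$.
\end{proof}

\end{document}
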